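\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{icorollary}[itheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\RR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\spn}[1]{\langle #1\rangle}
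\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\tr}{tr}

\title[Hodge-Riemann Relations for the Intersection Product]{Hodge-Riemann Relations\\ for the Intersection Product of Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Averaging intersections over translations defines a product on McMullen's polytope algebra, the polytopal counterpart of the Alesker product of valuations. Wannerer conjectured that the subalgebras generated by polytopes with prescribed facet directions satisfy mixed versions of the injective hard Lefschetz theorem and of the Hodge-Riemann relations, and he proved this in degree one. We prove the conjecture in all degrees. The result holds in a larger algebra, which contains the class of every polytope with the given facet directions. The main step is an analysis, of Sylvester-Gallai type, of the elements annihilated by all projections onto spaces of small dimension.
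\end{abstract}

\maketitle

\section{Introduction}

Convex bodies can be added and they can be intersected. Each operation leads to a multiplication of smooth translation-invariant valuations: the first to the {\it Bernig-Fu convolution} \cite{BernigFu}, the second to the {\it Alesker product} \cite{Alesker04}. Kotrbat\'y \cite{Kotrbaty} conjectured Hodge-Riemann relations for both, and proved them for even valuations and in degree one. He also found that, for the product, the sign depends on the parity of a valuation as well as on its degree. After the work of Kotrbat\'y and Wannerer \cite{KW22,KW23}, his conjectures were settled by Bernig, Kotrbat\'y, and Wannerer \cite{BKW}. In the smooth category it is enough to treat the convolution, because the Alesker-Fourier transform \cite{Alesker11} exchanges the two multiplications.

For polytopes the two multiplications have to be treated separately. The Hodge theory of Minkowski addition is classical and is due to McMullen \cite{McMullen89,McMullen93} and Karu \cite{Karu}. The other multiplication was introduced only recently, by Wannerer \cite{Wannerer}. His {\it intersection product} is given on the classes of polytopes $P,Q\subset\RR^n$ by
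\begin{align}
\label{eq:product}
[P]\cdot[Q]=\int_{\RR^n}[P\cap(Q+t)]\,dt.
\end{align}
If $[P]$ is read as the valuation $\vol_n(\,\cdot+P)$, then \eqref{eq:product} becomes, by Fubini's theorem, the formula defining the Alesker product. No Fourier transform is available in the polytope algebra. Nor can one simply approximate by smooth bodies: van Handel \cite{vanHandel} showed that Hodge-Riemann relations of degree two need not survive a limit. Wannerer conjectured that the intersection product nevertheless satisfies the Hodge-Riemann relations. In this article we prove his conjecture.

\subsection{Main results}

Let $V=\RR^n$, and let $\Pi^*=\bigoplus_{k=0}^n\Pi^k$ be the polytope algebra with the product \eqref{eq:product}. Here $\Pi^k$ is spanned by the homogeneous components $[P]_{n-k}$, and $\Pi^n=\RR$. Put $\ell_P=[P]_{n-1}$. The Euler-Verdier involution $\sigma$ is an algebra automorphism with $\sigma(\ell_P)=-\ell_{-P}$.

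Fix a finite set $E$ of one-dimensional subspaces that span $V$. Following \cite{Wannerer}, let $\mathsf A^*(E)\subset\Pi^*$ be the subalgebra generated by the elements $\ell_P$ such that all facet normals of $P$ lie in members of $E$. Let $\mathsf K(E)$ be the cone of those $\ell_P$ for which, in addition, $P$ is centrally symmetric and every member of $E$ contains a facet normal. Our first result is the conjecture of \cite[\S1.1]{Wannerer}, where it is proved for $k\leq1$.

\begin{itheorem}
\label{thm:A}
Let $0\leq k\leq\lfloor\frac n2\rfloor$ and $\ell_0,\dots,\ell_{n-2k}\in\mathsf K(E)$.
\begin{enumerate}
\item The map $\mathsf A^k(E)\to\mathsf A^{n-k}(E)$ given by $x\mapsto x\cdot\ell_1\cdots\ell_{n-2k}$ is injective.
\item Any non-zero $x\in\mathsf A^k(E)$ with $x\cdot\ell_0\cdot\ell_1\cdots\ell_{n-2k}=0$ satisfies
\begin{align}
\sigma(x)\cdot x\cdot\ell_1\cdots\ell_{n-2k}>0.
\end{align}
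\end{enumerate}
\end{itheorem}

On elements of degree $k$ and parity $s$ one has $\sigma=(-1)^{k+s}$. This is the sign found in \cite{Kotrbaty}.

We prove a stronger statement, in terms of normal cones. A subspace spanned by members of $E$ is called a {\it flat}. For a flat $H$, let $\cC_H$ be the space of real functions on $H$, modulo null sets, spanned by the indicator functions of the simplicial cones whose edges lie in members of $E$. Put
\begin{align*}
\cC(E)=\bigoplus_{k=0}^n\cC^k(E),\qquad\cC^k(E)=\bigoplus_{\dim H=k}\cC_H.
\end{align*}
The product of $\phi\in\cC_F$ and $\psi\in\cC_H$ is defined to be zero if $F\cap H\neq0$, and otherwise by
\begin{align}
\label{eq:coneproduct}
(\phi\psi)(u+v)=[F,H]\,\phi(u)\,\psi(v),\qquad u\in F,\ v\in H,
\end{align}
where $[F,H]$ is the volume of the sum of a unit cube in $F$ and a unit cube in $H$. This makes $\cC(E)$ a commutative, associative, graded algebra. We write $\bar\phi(v)=\phi(-v)$, and we denote by $\cK(E)$ the set of all $\sum_{e\in E}c_e\one_e$ with $c_e>0$.

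\begin{itheorem}
\label{thm:B}
Let $0\leq k\leq\lfloor\frac n2\rfloor$ and $\ell_0,\dots,\ell_{n-2k}\in\cK(E)$. If $x\in\cC^k(E)$ is non-zero and $x\,\ell_0\ell_1\cdots\ell_{n-2k}=0$, then
\begin{align}
(-1)^k\,\bar x\,x\,\ell_1\cdots\ell_{n-2k}
\end{align}
is a positive constant function on $V$.
\end{itheorem}

No balancing condition is imposed on $x$, so even the constancy is part of the assertion. As in the conjecture, the Lefschetz operators are centrally symmetric; non-symmetric ones are not considered here.

The algebra $\cC(E)$ has an even generator $y_e$ and an odd generator $z_e$ for each $e\in E$. For the subalgebra generated by the $y_e$, Theorem \ref{thm:B} follows from Karu's theorem applied to a zonotope. The difficulty lies in products of odd generators. We filter $\cC(E)$ by the number of odd factors and show that the leading term of a primitive element consists of {\it vanishing classes}. These are elements of degree $j$ that vanish on each quotient of $V$ by a flat of codimension less than $2j$. Such classes exist in every degree, but they turn out to be very rigid (\S\ref{s:two} and \S\ref{s:all}). The rigidity allows us to lift them canonically to $\cC(E)$, and to show that their squares are positive (\S\ref{s:positive}). The Hodge-Riemann form then splits into a sum over flats (\S\ref{s:proof}), much as it splits over the strata of a semismall map \cite{dCM}.

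\subsection{Applications}

In the middle degree, Theorem \ref{thm:B} is an inequality for ordinary mixed volumes. In contrast to McMullen's inequalities \cite{McMullen93}, the polytopes need be neither simple nor strongly isomorphic. What changes is that primitivity refers to the product \eqref{eq:product}.

\begin{icorollary}
\label{cor:C}
Let $n=2k$, $c_1,\dots,c_N\in\RR$, and let $P_1,\dots,P_N,C$ be $n$-dimensional polytopes such that $C=-C$ and each facet normal of each $P_i$ is a facet normal of $C$. If $\ell_C\cdot\sum_ic_i[P_i]_k=0$, then
\begin{align}
(-1)^k\sum_{i,j=1}^Nc_ic_j\,V(P_i[k],P_j[k])\geq0,
\end{align}
with equality if and only if $\sum_ic_i[P_i]_k=0$.
\end{icorollary}

There is also a combinatorial consequence. Let $\mu$ be the M\"obius function of the lattice of flats, and let $w_{i,j}$ be the sum of $|\mu(F,H)|$ over all flats $F\subset H$ with $\dim F=i$ and $\dim H=i+j$.

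\begin{icorollary}
\label{cor:D}
If $0\leq i\leq i'\leq n-2j-i$, then $w_{i,j}\leq w_{i',j}$.
\end{icorollary}

The case $j=0$ is the Dowling-Wilson conjecture for real configurations, proved by Huh and Wang \cite{HuhWang}.

\section{Preliminaries}

\subsection{Point configurations}

From now on we use projective language. Members of $E$ are {\it points}, and flats of dimension two and three are {\it lines} and {\it planes}. A point is identified with a vector spanning it, which we rescale when convenient. Linear spans are denoted by $\spn{\cdots}$. For a flat $F$, we write $E\cap F$ for the set of points in $F$, and $E/F$ for the configuration in $V/F\cong F^\perp$ formed by the images of the other points.

A $j$-dimensional flat is {\it simple} if it contains exactly $j$ points. Simple lines are called {\it ordinary}, and all other lines {\it long}. We shall use the Sylvester-Gallai theorem: for any finite set of points spanning a real plane, some line contains exactly two of them.

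A plane is a {\it near-pencil} if all its points except one, the {\it apex}, lie on a line, the {\it base}. If there are only three points, any of them may serve as the apex. A plane $G$ is a {\it quadrilateral} if its points are the six vectors $p_{ij}=p_j-p_i$, $i<j$, for some affinely independent $p_1,\dots,p_4\in G$. Such a {\it frame} is unique up to permutations, translations, and non-zero scalings. A quadrilateral has four long lines $F_{ijk}=\spn{p_{ij},p_{jk}}$, and three non-concurrent ordinary lines, which join {\it opposite} points $p_{ij},p_{kl}$. Given an opposite pair $f,g$ and a further point $e$, one can scale $f$ and $g$ so that the three opposite pairs are
\begin{align}
\label{eq:parallelogram}
\{f,\ g\},\qquad\{e,\ e+f+g\},\qquad\{e+f,\ e+g\}.
\end{align}
Near-pencils and quadrilaterals will be called {\it special} planes.

The next lemma is classical, see \cite{BasterfieldKelly,Greene}.

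\begin{lemma}
\label{lem:incidence}
Let $K$ be a flat with $\dim K\geq2$, and let $w_f$, $f\in E\cap K$, be elements of a real vector space. If $w(F)=\sum_{f\in E\cap F}w_f$ vanishes for each flat $F$ of codimension one in $K$, then all $w_f$ vanish.
\end{lemma}

\begin{proof}
A flat $F$ of codimension at least two in $K$ lies in $r\geq2$ flats $F'\subset K$ of the next dimension, and $\sum_{F'}w(F')=(r-1)w(F)+w(K)$. By downward induction, $w(F)=-c_F\,w(K)$ with $c_F>0$. Taking $F=0$ gives $w(K)=0$, and the claim follows.
\end{proof}

\subsection{The algebra of cones}
\label{ss:cones}

For a vector $u$ spanning a point, define $y_u,z_u\in\cC_{\spn u}$ by
\begin{align*}
y_u(tu)=|u|,\qquad z_u(tu)=|u|\sgn t,
\end{align*}
and put $y_0=z_0=0$. Then $y_{cu}=|c|\,y_u$ and $z_{cu}=c\,z_u$. Since $y_u+z_u$ is a multiple of the indicator function of the ray through $u$, these elements generate $\cC(E)$. We write $y_I=\prod_{u\in I}y_u$ and $z_J=\prod_{u\in J}z_u$. A monomial $y_Iz_J$ is zero unless its vectors form a basis of a flat $H$. In that case, if $(\xi_u)$ is the dual basis of $H^*$,
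\begin{align}
\label{eq:monomial}
y_Iz_J=\Big|\bigwedge_{u\in I\cup J}u\Big|\prod_{u\in J}\sgn\xi_u.
\end{align}

For a flat $F$, define $\pi_F\colon\cC(E)\to\cC(E/F)$ on $\phi\in\cC_H$ as zero if $F\cap H\neq0$, and otherwise by $(\pi_F\phi)(v+F)=[F,H]\,\phi(v)$, $v\in H$. It is a surjective algebra homomorphism that sends $y_u,z_u$ to $y_{u+F},z_{u+F}$. If $F\subset K$, we write $\pi_K$ also for the map $\pi_{K/F}$ on $\cC(E/F)$, so that $\pi_K\pi_F=\pi_K$. Let $\pi_F^*\colon\cC(E/F)\to\cC(E)$ be the pull-back of functions from $H/F$ to $H$. Then
\begin{align}
\label{eq:projection}
\one_F\,x=\pi_F^*\pi_Fx,\qquad x\in\cC(E).
\end{align}

The link with polytopes is the map
\begin{align*}
\nc[P]=\sum_{X}\vol_{\dim X}(X)\,\one_{N(X,P)},
\end{align*}
where $X$ runs over the non-empty faces of $P$ and $N(X,P)$ is the normal cone. By McMullen's theorem \cite[Theorem 5]{McMullen89}, see also \cite[\S3.2]{Wannerer}, $\nc$ is linear and injective on $\Pi^*$. If $P$ is an intersection of half-spaces with normals in members of $E$, then $\nc[P]_{n-k}\in\cC^k(E)$.

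The map $\nc$ takes \eqref{eq:product} to \eqref{eq:coneproduct}. Indeed, for almost all $t$, the faces of $P\cap(Q+t)$ are the non-empty sets $X\cap(Y+t)$, where $X,Y$ are faces of $P,Q$ whose normal spaces $F,H$ satisfy $F\cap H=0$. The normal cone of such a face is $N(X,P)+N(Y,Q)$, and the integral of its volume over $t$ is $[F,H]\vol(X)\vol(Y)$; cf.\ \cite[\S4.4]{Schneider}.

\subsection{The subalgebra spanned by flats}

Let $\cB(E)\subset\cC(E)$ be the subalgebra generated by the $y_e$. The functions $\one_F$ form a basis of it. The following statement is a direct consequence of known results. The idea of embedding an algebra of flats into intersection cohomology is that of Huh and Wang \cite{HuhWang}.

\begin{theorem}[Karu \cite{Karu}, Bressler, Lunts \cite{BresslerLunts}, Cattani \cite{Cattani}]
\label{thm:Karu}
Let $0\leq i\leq\lfloor\frac n2\rfloor$, $m=n-2i$, and $\ell_0,\dots,\ell_m\in\cK(E)$. Any non-zero $b\in\cB^i(E)$ with $b\,\ell_0\cdots\ell_m=0$ satisfies $(-1)^i\,b^2\ell_1\cdots\ell_m>0$. In particular, multiplication by $\ell_1\cdots\ell_m$ is injective on $\cB^i(E)$.
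\end{theorem}

\begin{proof}
Let $\Sigma$ be the normal fan of the zonotope $\sum_e[0,e]$, and let $h_e$ be the support function of $[0,e]$. The functions $\sum_ec_eh_e$ with $c_e>0$ are strictly convex on $\Sigma$. The intersection cohomology $IH(\Sigma)$ satisfies the Hodge-Riemann relations with respect to each of them \cite{Karu,BresslerLunts}, and hence also the mixed relations \cite[\S2 and \S4]{Cattani}. It remains to identify $\cB(E)$ with the submodule that the $h_e$ generate from $1\in IH(\Sigma)$.

Let $\Sigma'$ be a projective simplicial refinement of $\Sigma$. By the decomposition theorem \cite[\S3.1]{BresslerLunts}, $IH(\Sigma)$ embeds into the cohomology ring of $\Sigma'$, compatibly with $1$ and with the action of the $h_e$. This ring is a subalgebra of the polytope algebra under Minkowski addition \cite{McMullen93,Brion}. There $\prod_{e\in I}h_e$ is the component of degree $|I|$ of the class of $\sum_{e\in I}[0,e]$. It vanishes if $I$ is dependent. Otherwise it is $|\bigwedge_{e\in I}e|$ times an element depending only on $\spn I$, and these elements are linearly independent, as one sees by applying $\nc$. Hence $y_e\mapsto h_e$ gives the required identification. The two pairings are proportional because the top degree is one-dimensional, and the case $i=0$ shows that the factor is positive.
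\end{proof}

\section{Symbols, residues, and vanishing classes}

Let $\cC_{\leq j}\subset\cC(E)$ be the span of the monomials $y_Iz_J$ with $|J|\leq j$. Let $\cZ(E)$ be the quotient of $\cC(E)$ by the ideal generated by the $y_e$. It is graded by flats, $\cZ^j(E)=\bigoplus_{\dim H=j}\cZ_H$, and we write $\omega_H$ for the components of $\omega\in\cZ(E)$. The maps $\pi_F$ descend to $\cZ$. The filtration is an analogue of that of Varchenko and Gelfand \cite{VG}, and Lemma \ref{lem:nbc} below adapts the usual arguments with broken circuits and iterated residues \cite{OrlikTerao,Szenes}.

Let $F$ be a flat, and let $p\in F$ be a vector such that every flat containing $p$ contains $F$. For $\phi\in\cC_H$ put
\begin{align*}
(\lk_p\phi)(v+F)=\lim_{\varepsilon\downarrow0}\phi(p+\varepsilon v),\qquad v\in H,
\end{align*}
if $F\subset H$, and $\lk_p\phi=0$ otherwise. If $F\subset H$, then the image of the monomial \eqref{eq:monomial} is a multiple of a monomial of $\cC(E/F)$, whose odd factors correspond to those $u\in J$ for which $\xi_u$ vanishes on $F$.

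\begin{lemma}
\label{lem:symbol}
For $0\leq j\leq k$, the maps $\pi_F^*$ induce an isomorphism
\begin{align*}
\bigoplus_{\dim F=k-j}\cZ^j(E/F)\longrightarrow\cC^k_{\leq j}/\cC^k_{\leq j-1}.
\end{align*}
\end{lemma}

\begin{proof}
The map is well defined and surjective by \eqref{eq:projection}. Let $\dim F=k-j$, and let $p$ be as above. For a monomial $y_Iz_J\in\cC^k_{\leq j}$, the class of $\lk_p(y_Iz_J)$ in $\cZ^j(E/F)$ is zero unless $|J|=j$ and $\spn I=F$. Since $\lk_p\pi_F^*$ is the identity, the maps $\lk_p$ give a left inverse.
\end{proof}

The family of classes in $\cZ^j(E/F)$ that corresponds to $x\in\cC^k_{\leq j}$ will be called the {\it symbol} of $x$.

For a point $f$, consider $\frac1{2|f|}(\lk_f-\lk_{-f})$. Modulo the even generators, it sends $z_J$ to $\pi_fz_{J\setminus f}$ if $f\in J$, and all other monomials to zero. It therefore induces a {\it residue map}
\begin{align*}
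\partial_f\colon\cZ^j(E)\to\cZ^{j-1}(E/f),
\end{align*}
which acts on polynomials in the $z_e$ as $\pi_f\circ\partial/\partial z_f$. The tensor $f\otimes\partial_f\omega$ does not depend on the scaling of $f$.

Let $K\subset K'$ be flats such that $K$ is the kernel of a non-zero functional $\xi$ on $K'$, and let $u\in K'/K$ satisfy $\xi(u)=1$. The chain rule gives $\partial_u\pi_K\omega=\sum_{f\in E\cap K'}\xi(f)\,\pi_{K'}\partial_f\omega$. Such functionals $\xi$ span the dual of $K'$. Hence, if $\pi_K\omega=0$ for all flats $K$ of codimension one in $K'$, then
\begin{align}
\label{eq:relation}
\sum_{f\in E\cap K'}f\otimes\pi_{K'}\partial_f\omega=0.
\end{align}

\begin{lemma}
\label{lem:nbc}
\quad
\begin{enumerate}
\item One has $\dim\cZ_H=|\mu(0,H)|$, and $z_J\neq0$ in $\cZ(E)$ for every independent set $J$.
\item If $\omega\in\cZ^j(E)$ has a non-zero component $\omega_H$ with $H$ not contained in the flat $K$, then $\partial_f\omega\neq0$ for some point $f\notin K$.
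\item If $F,H$ are flats with $F\cap H=0$, then $\pi_F$ is injective on $\cZ(E\cap H)\subset\cZ(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order $E$. Call an independent set $\{e_1<\dots<e_j\}$ {\it standard} if each $e_i$ is the least point of $\spn{e_i,\dots,e_j}$. If $u_0+\dots+u_m=0$ is a minimal dependence, then the cones spanned by $m$ of these vectors tile their span, so $\sum_i\prod_{l\neq i}z_{u_l}=0$ in $\cZ(E)$. This relation expresses a non-standard monomial by monomials in which one point has been replaced by a smaller one. Thus the standard monomials span $\cZ(E)$.

We show by induction on the degree that they are linearly independent. Let $\omega$ be a non-trivial combination of standard monomials of degree $j\geq1$, and let $f$ be the largest point that occurs. Order $E/f$ by least preimages. If $J$ is standard with largest element $f$, then the image of $J\setminus f$ is standard, and it determines $J$. Hence $\partial_f\omega\neq0$, and so $\omega\neq0$.

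The standard sets are those without broken circuits, and $|\mu(0,H)|$ of them span $H$, see \cite{OrlikTerao}. To obtain the remaining assertions, let the order begin with $J$ in (a), with $E\cap K$ in (b), and with the image of $E\cap H$ in (c).
\end{proof}

\begin{definition}
An element $\omega\in\cZ(E)$ is {\it $m$-null} if $\pi_K\omega=0$ for every flat $K$ of codimension at most $m$. The $(2j-1)$-null elements of $\cZ^j(E)$ are called {\it vanishing classes}, and the space of them is denoted by $\cN^j(E)$.
\end{definition}

If $m\leq n$, it suffices to test flats of codimension exactly $m$. Clearly $\cN^0(E)=\RR$, $\cN^j(E)=0$ for $n<2j$, and $\pi_F\cN^j(E)\subset\cN^j(E/F)$.

\begin{example}
The class $\sum_ec_ez_e$ belongs to $\cN^1(E)$ if and only if $\sum_ec_ee=0$. For an example of arbitrary degree, let $p_1,\dots,p_{2j+1}\in\RR^{2j}$ be affinely independent, let $E$ consist of the differences $p_b-p_a$, and put $z_{ab}=z_{p_b-p_a}$. The Pfaffian
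\begin{align*}
\sum_{\tau\in S_{2j+1}}\sgn(\tau)\,z_{\tau(1)\tau(2)}\cdots z_{\tau(2j-1)\tau(2j)}
\end{align*}
is non-zero. It lies in $\cN^j(E)$, since it is alternating in the $p_a$ and each $\pi_e$ identifies two of them.
\end{example}

\begin{lemma}
\label{lem:null}
Let $\omega\in\cZ^j(E)$.
\begin{enumerate}
\item If $\omega$ is $m$-null, then $\partial_f\omega$ is $(m-2)$-null. In particular, $\partial_f\cN^j(E)\subset\cN^{j-1}(E/f)$.
\item If $\omega$ is $2j$-null, then $\omega=0$.
\item If $\omega\in\cN^j(E)\cap\cZ(E\cap H)$ is non-zero, then $\omega\in\cN^j(E\cap H)$ and $\dim H\geq2j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $2\leq m<n$. Let $K''$ be a flat of codimension $m-2$. Then \eqref{eq:relation} holds for every flat $K'$ of codimension one in $K''$. By Lemma \ref{lem:incidence}, $f\otimes\pi_{K''}\partial_f\omega=0$ for all points $f\in K''$.

(b) This is clear for $j=0$. It follows in general by induction from (a) and Lemma \ref{lem:nbc} (b).

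(c) Choose a flat $H'$ complementary to $H$. If $K\subset H$ is a flat with $\dim H/K<2j$, then $\pi_{K+H'}\omega=0$. Hence $\pi_K\omega=0$, by Lemma \ref{lem:nbc} (c) applied to $E/K$.
\end{proof}

\section{Vanishing classes of degree two}
\label{s:two}

In this section we determine the local structure of a configuration that carries a vanishing class of degree two. All higher degrees will be reduced to this case.

For a plane $G$, we identify $\bigwedge^2G$ with $G^*$ by means of a volume form, so that $v(e)=v\wedge e$. In a quadrilateral, $ijkl$ always denotes a permutation of $1234$.

\subsection{A planar lemma}

\begin{lemma}
\label{lem:planar}
Let $G$ be a plane that is not a near-pencil. Let $v_f\in G^*$, $f\in E\cap G$, be functionals, not all zero, with $v_f(f)=0$. Assume that for each line $L\subset G$ the functional $q_L=\sum_{f\in E\cap L}v_f$ vanishes on $L$. Then $G$ is a quadrilateral and, for some $\alpha\in\RR$,
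\begin{align}
\label{eq:load}
v_{p_{ij}}=\alpha\sgn(ijkl)\,p_{ij}\wedge p_{kl}.
\end{align}
\end{lemma}

\begin{proof}
Let $S$ be the set of points with $v_f\neq0$. If a line through $f\in S$ contains at most two points of $S$, then $v_f$ vanishes on it. Thus
\begin{align}
\label{eq:oneline}
\text{each $f\in S$ lies on at most one line with fewer than three points of $S$.}
\end{align}
In particular, $|S|\geq2$. If $S$ were contained in a line, then any point off this line would be the intersection of the kernels of two fixed $v_f$, and $G$ would be a near-pencil. So $S$ spans $G$. Since $\sum_fv_f(g)=\sum_{L\ni g}q_L(g)=0$ for every point $g$, we also have $\sum_fv_f=0$.

On a line $L$, write $v_e|_L=a_e\det(e,\cdot)$ for $e\in S\cap L$. The assumption says that $\sum a_ee=0$. Let $\lambda\in G^*$ be non-zero at the points of $S\cap L$. Then
\begin{align}
\label{eq:quadratic}
\sum_{e,f\in S\cap L}\frac{v_e(f)\,v_f(e)}{\lambda(e)\,\lambda(f)}=0.
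\end{align}
Indeed, if we scale the points so that $\lambda(e)=1$ and write $\det(e,f)=t_f-t_e$, the left-hand side is $-\sum a_ea_f(t_e-t_f)^2$, while $\sum a_e=\sum a_et_e=0$.

Fix $g\in S$. Put $\eta=v_g$ and $L_0=\ker\eta$, and let $L_1,\dots,L_r$ be the other lines joining $g$ to points of $S$. Each of the latter contains at least three points of $S$. Let $q_i=\sum_{e\in S\cap L_i}v_e$. Then $q_0=\kappa\eta$ for some $\kappa\in\RR$, and we claim that
\begin{align}
\label{eq:kappa}
\kappa=r(2-r).
\end{align}
Choose $\tau\in G^*$, independent of $\eta$, with $\tau(g)=0$. Scale the points $e\neq g$ so that $(\tau(e),\eta(e))$ equals $(1,0)$ on $L_0$ and $(s_i,1)$ on $L_i$, $i\geq1$. Then $q_i=c_i(s_i\eta-\tau)$ for some $c_i\in\RR$, and $\sum_fv_f=0$ reads
\begin{align}
\label{eq:sumrule}
\sum_{i=1}^rc_i=0,\qquad m:=\sum_{i=1}^rc_is_i=r-\kappa.
\end{align}
Consider the endomorphisms $A_i(w)=\sum v_e(w)\,e$ of $G$, where the sum runs over $e\in S\cap L_i$, $e\neq g$. For $i\geq1$, normalize the determinant on $L_i$ by $\det(g,\cdot)=\eta$. Then $a_g=1$ and $v_e(g)=-a_e$, so $A_ig=g$. In the same way, $\det(g,\cdot)=\tau$ on $L_0$ gives $A_0g=0$. On $G/g$, the map induced by $A_i$ is $w\mapsto(q_i-\eta)(w)\,e_i$, where $e_0=(1,0)$ and $e_i=(s_i,1)$. For distinct $i,l\geq1$ we obtain
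\begin{align*}
\tr(A_iA_l)=2-(c_i-c_l)(s_i-s_l)-c_ic_l(s_i-s_l)^2,\qquad\tr(A_0A_i)=(1-\kappa)\,c_i.
\end{align*}
Now sum \eqref{eq:quadratic}, with $\lambda=\tau-s\eta$, over all lines that do not contain $g$:
\begin{align*}
\sum_{\substack{i,l\geq1\\i\neq l}}\frac{\tr(A_iA_l)}{(s_i-s)(s_l-s)}+2\sum_{i\geq1}\frac{\tr(A_0A_i)}{s_i-s}=0.
\end{align*}
By \eqref{eq:sumrule}, the coefficient of $s^{-2}$ in the expansion at infinity is
\begin{align*}
2r(r-1)-2rm+2m^2-2(1-\kappa)m=2r(r-1)-2m.
\end{align*}
Hence $m=r(r-1)$, which is \eqref{eq:kappa}.

As $S$ spans $G$, we have $r\geq1$. If $r=1$, then $S$ has a point in $L_0$ other than $g$, and this point violates \eqref{eq:oneline}. So $r\geq2$ and $\kappa\leq0$, for every $g\in S$.

By the Sylvester-Gallai theorem, some line contains exactly two points $g,g'$ of $S$. It is the kernel of both $v_g$ and $v_{g'}$, so $v_g+v_{g'}=\kappa v_g=\kappa'v_{g'}$, where $\kappa'$ is the number attached to $g'$. Thus $(1-\kappa)(1-\kappa')=1$, and therefore $\kappa=\kappa'=0$. By \eqref{eq:kappa}, the remaining points of $S$ lie on two lines through $g$ and also on two lines through $g'$. Each of these lines contains at least two of them. Hence $S$ is of the form \eqref{eq:parallelogram}.

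Suppose that $G$ has a point $e\notin S$. By \eqref{eq:oneline}, each line joining $e$ to a point of $S$ is one of the seven lines spanned by $S$. These lines through $e$ partition $S$. This is impossible, since any two long lines of a quadrilateral share one of its points and the three ordinary lines are not concurrent. So $G$ is a quadrilateral.

Finally, $v_{p_{ij}}$ vanishes on the ordinary line through $p_{ij}$, so it is a multiple of $p_{ij}\wedge p_{kl}$. The relation $\sum a_ee=0$ on each long line fixes the ratios of the six factors. One checks directly that \eqref{eq:load} is a solution, so it is the only one.
\end{proof}

\subsection{The support of a vanishing class}

\begin{proposition}
\label{pro:two}
Let $\omega\in\cN^2(E)$, and let $F$ be a line with $\omega_F\neq0$. Then $F$ is ordinary, and every plane containing $F$ is special. If such a plane is a quadrilateral, then $\omega$ has non-zero components on all three of its ordinary lines.
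\end{proposition}

\begin{proof}
We use induction on $n$. There is nothing to prove for $n\leq3$, so let $n\geq4$.

\smallskip
{\it Step 1: Residues.} For a point $f$ on a line $F$, write $\partial_f\omega_F=\pi_f(c\,z_g)$, where $g$ is another point of $F$, and put $a_{f,F}=c\,f\wedge g$. This bivector is independent of all choices. For the monomial $z_fz_g$ one has $a_{f,F}=f\wedge g=-a_{g,F}$, and the other residues are zero. By Lemma \ref{lem:nbc} (b), the $a_{f,F}$ determine $\omega_F$. They satisfy
\begin{align}
\label{eq:closed}
\sum_{f\in E\cap F}a_{f,F}=0,\qquad\sum_{F\ni f}a_{f,F}=0,
\end{align}
where the second identity expresses that $\partial_f\omega\in\cN^1(E/f)$. For a plane $G$, a point $f\in G$, and a line $L\subset G$, put
\begin{align*}
v_f^G=\sum_{f\in F\subset G}a_{f,F},\qquad q_L^G=\sum_{f\in E\cap L}v_f^G.
\end{align*}
If $r_F\geq2$ denotes the number of planes containing $F$, then \eqref{eq:closed} gives
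\begin{align}
\label{eq:planes}
\sum_{G\supset F}v_f^G=(r_F-1)\,a_{f,F}.
\end{align}

Let $e\in L\subset G$. Evaluating on monomials, one sees that the bivector of $\pi_e\omega$ at the point $L/e$ of the line $G/e$ is the image of $q_L^G$ in $\bigwedge^2(G/e)$. Hence
\begin{align}
\label{eq:q}
(\pi_e\omega)_{G/e}=0\quad\Longrightarrow\quad q_L^G(e)=0.
\end{align}
By the induction hypothesis, \eqref{eq:q} applies whenever $e$ lies on at least three lines of $G$.

Assume that $G$ is not a near-pencil. If some point lies on only two lines of $G$, then both are long, and every other point lies on at least three lines. So each line $L\subset G$ has two points to which \eqref{eq:q} applies, and $q_L^G$ vanishes on $L$. Lemma \ref{lem:planar} now shows that
\begin{align}
\label{eq:dichotomy}
\begin{split}
&v^G=0\text{ if $G$ is not special,}\\
&v^G\text{ has the form \eqref{eq:load}, with some $\alpha=\alpha_G$, if $G$ is a quadrilateral.}
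\end{split}
\end{align}

\smallskip
{\it Step 2: Long lines.} Let $\cF$ be the set of long lines $F$ with $\omega_F\neq0$, and suppose that $\cF\neq\emptyset$. No near-pencil $G$ contains a line $F\in\cF$. Indeed, for its apex $e$, the component of $\pi_e\omega$ on the long line $G/e$ would be $\pi_e\omega_F\neq0$. Thus only quadrilaterals contribute to \eqref{eq:planes}, and each $F\in\cF$ lies in a quadrilateral.

Let $G$ be a quadrilateral with a frame $p_1,\dots,p_4$, and write $a_{p_{ij},F_{ijk}}=b_{ijk}\,p_{ij}\wedge p_{jk}$. Then $b_{jik}=-b_{ijk}$. Since $v^G_{p_{ij}}$ is a multiple of $p_{ij}\wedge p_{kl}$, also $b_{ijk}=-b_{ijl}$. Hence $b_{ijk}=\sgn(ijkl)\beta_{ij}$ with $\beta_{ij}=\beta_{ji}$. The first identity in \eqref{eq:closed} gives
\begin{align}
\label{eq:beta}
\beta_{ij}+\beta_{jk}+\beta_{ki}=0,\qquad\text{and consequently}\qquad\beta_{ij}=\beta_{kl}.
\end{align}
So if one long line of $G$ belongs to $\cF$, then all four do. Let $\cG$ be the set of such quadrilaterals.

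Scaling the frame by $t$ multiplies the $\beta_{ij}$ by $t^{-2}$. For $G\in\cG$ we normalize the frame by $\beta_{12}^2+\beta_{23}^2+\beta_{31}^2=1$. By \eqref{eq:beta}, this condition is invariant under permutations, and it can be read off from any one of the four long lines. An odd permutation changes the signs of both $\alpha_G$ and the $\beta_{ij}$. Therefore the numbers
\begin{align*}
\Psi(G,F_{ijk})&=\alpha_G\left(\beta_{ij}|p_{ij}|^2+\beta_{jk}|p_{jk}|^2+\beta_{ki}|p_{ki}|^2\right),\\
\Psi(G)&=\alpha_G\sum_{i<j}\beta_{ij}|p_{ij}|^2=\frac12\sum_{F\in\cF,\,F\subset G}\Psi(G,F)
\end{align*}
do not depend on the normalized frame.

Fix $F\in\cF$. The normalized frames of all quadrilaterals $G\supset F$ can be chosen of the form $p_1,p_2,p_3,d_G$, with the same $p_1,p_2,p_3\in F$ and $p_1+p_2+p_3=0$. Then $\beta_{12},\beta_{23},\beta_{31}$ do not depend on $G$, and \eqref{eq:planes} becomes
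\begin{align*}
\sum_{G\supset F}\alpha_G\,p_{12}\wedge(d_G-p_3)=(r_F-1)\,\beta_{12}\,p_{12}\wedge p_{23},
\end{align*}
together with its cyclic permutations. Adding the three equations gives the first of the following identities, and substituting it back gives the second:
\begin{align*}
\sum_{G\supset F}\alpha_G=0,\qquad\sum_{G\supset F}\alpha_Gd_G=(r_F-1)\,m_F,\qquad\text{where }m_F=\beta_{23}p_1+\beta_{31}p_2+\beta_{12}p_3\neq0.
\end{align*}
By \eqref{eq:beta}, $\sum_{i<j}\beta_{ij}|p_{ij}|^2$ equals $-2\,d_G\cdot m_F$ plus a number independent of $G$. Consequently,
\begin{align*}
\sum_{G\supset F}\Psi(G,F)=0,\qquad\sum_{G\supset F}\Psi(G)=-2(r_F-1)\,|m_F|^2<0.
\end{align*}
Summed over $F\in\cF$, the first relation says that $\sum_{G\in\cG}\Psi(G)=0$, and the second says that this sum is negative. Hence $\cF=\emptyset$.

We may now write $\omega=\sum x_{fg}z_fz_g$, summed over ordinary lines. Call $f$ and $g$ {\it neighbors} if $x_{fg}\neq0$. The last assertion of the proposition follows from \eqref{eq:dichotomy}. Call a plane {\it bad} if it contains two neighbors and is not special. It remains to exclude bad planes.

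\smallskip
{\it Step 3: The structure of a bad plane.} Let $G$ be bad. As $v^G=0$, a point of $G$ with a neighbor in $G$ has at least three neighbors in $G$. In this step we assume that
\begin{align}
\label{eq:star}
\text{for each point $e\notin G$, all components of $\pi_e\omega$ in the plane $\spn{G,e}/e$ vanish.}
\end{align}
By \eqref{eq:q}, this has the following consequence:
\begin{align}
\label{eq:apex}
\begin{split}
&\text{if $G'\subset\spn{G,e}$ is a near-pencil with apex $u$}\\
&\text{and the point $e\notin G$ lies on its base, then $v_u^{G'}(e)=0$.}
\end{split}
\end{align}

Let $f,g\in G$ be neighbors and $F=\spn{f,g}$. We claim that every plane $G'\neq G$ containing $F$ is a quadrilateral. By \eqref{eq:apex}, $G'$ has more than three points. Write \eqref{eq:planes} as
\begin{align*}
\sum_{G'\supset F}\big(a_{f,F}-v_f^{G'}\big)=a_{f,F}.
\end{align*}
Quadrilaterals, and near-pencils with apex $g$, contribute zero. Non-special planes contribute $a_{f,F}$. So do near-pencils with apex $f$, since by \eqref{eq:apex} the functional $v_f^{G'}$ vanishes at two points of the base. As $G$ already contributes $a_{f,F}$, there is no other non-special plane and no near-pencil with apex $f$. Exchanging $f$ and $g$ proves the claim.

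Fix a four-dimensional flat $K\supset G$. Let $\Theta$ be the set of points of $K$ outside $G$, scaled so that they lie in one coset of $G$. Let $f,g\in G$ be neighbors and $p\in\Theta$. By the claim, the line $\spn{f,p}$ has exactly one more point, which we write as $p+f(p)$ with $f(p)\in\spn f$. By \eqref{eq:parallelogram},
\begin{align}
\label{eq:chords}
f\big(p+f(p)\big)=-f(p),\qquad g\big(p+f(p)\big)=g(p),
\end{align}
and $p+f(p)+g(p)$ is a neighbor of $p$. In particular, $p$ has at least three neighbors in $\Theta$.

Next we show that $p$ and all its neighbors in $K$ lie in one plane $G_p$. Let $p'\in\Theta$ be a neighbor of $p$, and let $G'\subset K$ be a plane containing $p$, $p'$, and a second neighbor $h$ of $p$. It is not a quadrilateral, since $p$ lies on two of its ordinary lines. If it is not special, then $v_p^{G'}=0$. Otherwise it is a near-pencil with apex $p$. Its base is not $\{p',h\}$ alone, because then $v_p^{G'}(p')=x_{ph}\,p\wedge h\wedge p'\neq0$, contrary to \eqref{eq:apex}. So the base has two points in $\Theta$, and \eqref{eq:apex} again gives $v_p^{G'}=0$. If $r(p')$ is the number of these planes $G'$, it follows that
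\begin{align*}
\sum_{p\in L\subset K}a_{p,L}=\big(1-r(p')\big)\,a_{p,\spn{p,p'}}.
\end{align*}
The left-hand side is independent of $p'$, while the bivectors $a_{p,\spn{p,p'}}$ are pairwise linearly independent. So $r(p')=1$, as required.

Let $g_1,\dots,g_m$ be the neighbors of $f$ in $G$. The vectors $g_i(p)+f(p)$ lie in the two-dimensional space $G\cap G_p$. By \eqref{eq:chords}, the vectors $g_i(p)-f(p)$ lie in $G\cap G_{p+f(p)}$. These two spaces are distinct, since $f,g_1,g_2$ are independent. Hence the vectors $g_i(p)$ lie on an affine line, whose direction we denote by $\delta_f(p)$. In particular,
\begin{align}
\label{eq:collinear}
\text{the neighbors of $f$ in $G$ lie on a line $M_f$, and $f\notin M_f$.}
\end{align}

\smallskip
{\it Step 4: Bad planes with at least five points.} Such a plane $G$ cannot be embedded into a special plane. Indeed, a spanning subset of a near-pencil is a near-pencil, and among five points of a quadrilateral none lies on three ordinary lines. By the induction hypothesis, $G$ therefore satisfies \eqref{eq:star}, and Step 3 applies.

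Keep the notation of that step. The plane $G_p$ contains the three collinear neighbors $p+f(p)+g_i(p)$, $i\leq3$, of $p$. So it is either a near-pencil with apex $p$, or a bad plane with at least five points. In both cases the neighbors of $p$ in $G_p$ are collinear; in the second case this is \eqref{eq:collinear} for $G_p$. For neighbors $f,g\in G$ we conclude that $\delta_f(p)=\delta_g(p)$. This direction lies in $M_f\cap M_g$, and $M_f\neq M_g$, so it does not depend on $p$.

We can thus scale $g_1$ and $g_2$ so that $g_1(p)=t(p)g_1$ and $g_2(p)=t(p)g_2$ for all $p\in\Theta$, with the same $t(p)\neq0$. By \eqref{eq:chords}, $t$ changes sign at each step in the direction $g_1$ or $g_2$. Hence $p+t(p)(g_1-g_2)$ belongs to $\Theta$ and has the same value of $t$ as $p$. Iterating, we obtain infinitely many points, a contradiction.

\smallskip
{\it Step 5: Bad planes with four points.} No three points of such a plane $G$ are collinear, so we may scale them so that $f_1+f_2+f_3+f_4=0$. Then $v^G=0$ means that all six coefficients $x_{f_if_j}$ are equal to one number $c\neq0$. As \eqref{eq:collinear} fails, so does \eqref{eq:star}. By the induction hypothesis, $\spn{G,e}/e$ is a quadrilateral for some point $e\notin G$. After renumbering, its points are the images of $f_1,\dots,f_4$, $f_1+f_2$, and $f_2+f_3$.

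Consider the planes $G_i=\spn{e,f_i,f_{i+1}}$, $i=1,2,3$. Each contains exactly three lines through $e$, and it contains the neighbors $f_i,f_{i+1}$. So it is not a near-pencil, and by Step 4 it is a quadrilateral or a bad plane with four points. The lines $\spn{e,f_i}$ and $\spn{e,f_{i+1}}$ are both long in the first case and both ordinary in the second. Hence all three planes are of the same type. In either case the third line through $e$ is ordinary. For $G_1$, $G_2$, $G_3$, its second point is
\begin{align*}
f_1+f_2+se,\qquad f_2+f_3+te,\qquad f_3+f_4-se,
\end{align*}
respectively, where $s,t\neq0$; the first and the last of these are the same point.

If the $G_i$ are quadrilaterals, then by \eqref{eq:parallelogram} the third point of $\spn{e,f_2}$ is $f_2+se=f_2+te$, and the third point of $\spn{e,f_3}$ is $f_3+te=f_3-se$. If they are bad, then the equality of the six coefficients in each of them gives $x_{ef_2}=cs=ct$ and $x_{ef_3}=ct=-cs$. In both cases $s=t=-s$, a contradiction.
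\end{proof}

\section{Vanishing classes of arbitrary degree}
\label{s:all}

We now pass to higher degrees by taking residues. The outcome is a canonical lift of vanishing classes from $\cZ(E)$ to $\cC(E)$ that commutes with all projections.

\begin{proposition}
\label{pro:simple}
If $\omega\in\cN^j(E)$ and $\omega_H\neq0$, then $H$ is simple.
\end{proposition}

\begin{proof}
This is trivial for $j\leq1$, and it is part of Proposition \ref{pro:two} for $j=2$. Let $j\geq3$. By Lemma \ref{lem:nbc} (b), $H$ has a basis $I$ consisting of points $f$ with $\partial_f\omega_H\neq0$. By induction, $H/f$ is simple for each $f\in I$. Thus any point of $H$ has at most one non-zero coordinate in $I\setminus f$, for every $f\in I$. Since $j\geq3$, it belongs to $I$.
\end{proof}

Consequently, $\omega\in\cN^j(E)$ has a unique expression
\begin{align}
\label{eq:polynomial}
\omega=\sum_Ix_Iz_I,
\end{align}
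where $I$ runs over the point sets of the simple $j$-dimensional flats. We call the right-hand side the {\it polynomial} of $\omega$, and we denote its value in $\cC^j(E)$ by $\wt\omega$. The sets $I$ with $x_I\neq0$ are the {\it cells} of $\omega$. Two distinct points of one cell are called {\it neighbors}. The polynomial of $\partial_f\omega$ is $\sum_{I\ni f}x_I\,\pi_fz_{I\setminus f}$, and no cancellation occurs in this sum.

\begin{proposition}
\label{pro:local}
Let $I$ be a cell of $\omega\in\cN^j(E)$, $j\geq1$, and let $e\notin I$ be a point. Let $\Theta$ be the set of points of $\spn{I,e}$ outside $I$. Then one of the following holds.
\begin{enumerate}
\item There is $f\in I$ with $\Theta\subset\spn{e,f}$.
\item There are $f,g\in I$ such that $\Theta\cup\{f,g\}$ is a quadrilateral. Replacing $f,g$ in $I$ by any opposite pair of this quadrilateral gives a cell.
\end{enumerate}
In particular, every plane containing two neighbors is special, and if it is a quadrilateral, then any two opposite points of it are neighbors.
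\end{proposition}

\begin{proof}
Put $H=\spn{I,e}$. Scale the points of $\Theta$ so that they lie in $e+\spn I$, and use $I$ to define coordinates on this affine space. If at most one coordinate is non-constant on $\Theta$, we are in case (a).

Suppose that the coordinates $f$ and $g$ are non-constant, and let $J=I\setminus\{f,g\}$. Taking residues successively at the points of $J$, we obtain an element of $\cN^2(E/\spn J)$. Its cells are the images of the cells of $\omega$ that contain $J$. By Proposition \ref{pro:two}, the plane $H/\spn J$ is special. It is not a near-pencil, since both coordinates are non-constant. So it is a quadrilateral, and the projection of $\Theta$ to the coordinates $f,g$ is the vertex set of a rectangle with sides parallel to the axes. Both diagonals of the rectangle are images of cells containing $J$. These cells span simple flats, so each vertex has only one preimage in $\Theta$.

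This gives (b), unless a third coordinate $h$ is non-constant. In that case the preceding paragraph applies to each pair among $f,g,h$. After rescaling, $\Theta$ then consists of four points congruent to
\begin{align*}
e,\qquad e+f+g,\qquad e+f+h,\qquad e+g+h
\end{align*}
modulo $\spn{J\setminus h}$. The first two of them form a cell together with $J$. Take residues at the points of $J'=(J\setminus h)\cup\{e\}$. By Proposition \ref{pro:two}, the plane $H/\spn{J'}$ is special. But its points are $f,g,h,f+g,f+h,g+h$, and they span exactly three long lines. This is a contradiction.

The last assertion follows by intersecting $I\cup\Theta$ with the plane spanned by $e$ and two points of $I$; a plane inside $\spn I$ has only three points.
\end{proof}

\begin{corollary}
\label{cor:lift}
Let $\omega\in\cN^j(E)$, and let $F$ be a flat. The substitution $z_u\mapsto z_{u+F}$ turns the polynomial of $\omega$ into the polynomial of $\pi_F\omega$. In particular,
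\begin{align}
\label{eq:lift}
\pi_F\wt\omega=\wt{\pi_F\omega}.
\end{align}
\end{corollary}

\begin{proof}
We may assume that $F$ is a point $e$ and that $j\geq1$. Cells containing $e$ are sent to zero. Group the other cells $I$ according to the flat $H=\spn{I,e}$.

In case (a) of Proposition \ref{pro:local}, the flat $H/e$ is simple. The cells of the group are then sent to multiples of its only monomial, and their sum is the corresponding term of $\pi_e\omega$.

In case (b), each cell of the group consists of $I\setminus\{f,g\}$ and an opposite pair not containing $e$. Both such pairs project to the same two points. So the cells of the group are again sent to multiples of one monomial, which is non-zero in $\cZ(E/e)$. Now $H/e$ is not simple, so $(\pi_e\omega)_{H/e}=0$ by Proposition \ref{pro:simple}. Hence these multiples cancel.
\end{proof}

\section{Hodge-Riemann relations for vanishing classes}
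\label{s:positive}

Throughout this section $n=2j$. Thus $\omega\in\cZ^j(E)$ is a vanishing class if and only if $\pi_e\omega=0$ for all $e\in E$. Our aim is the following result.

\begin{theorem}
\label{thm:positive}
Let $n=2j$. For every non-zero $\omega\in\cN^j(E)$, the function $\wt\omega^2$ is a positive constant. Consequently, $(\omega,\omega')=\wt\omega\,\wt{\omega'}$ is an inner product on $\cN^j(E)$.
\end{theorem}

We shall find a hyperplane that contains all but at most one point of each cell, and then flip the remaining points to one side of it. Let $j\geq1$ and $\omega\neq0$, and let $S$ be the union of the cells of $\omega$. For $f\in S$, let $E_f$ be the set of points joined to $f$ by an ordinary line, let $K_f=\spn{E_f}$, and put
\begin{align*}
\omega^f=\sum_{I\ni f}x_Iz_{I\setminus f}\in\cZ^{j-1}(E_f).
\end{align*}

\begin{lemma}
\label{lem:links}
Let $f\in S$.
\begin{enumerate}
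\item Every point outside $S$ lies on a line with at least three points of $S$.
\item The neighbors of $f$ span $K_f$, $\dim K_f=2j-2$, $f\notin K_f$, and $0\neq\omega^f\in\cN^{j-1}(E_f)$.
\item The flat $\spn{K_f,f}$ contains no long line through $f$. Hence $E\cap K_f=E_f$, and any plane with two ordinary lines through $f$ is a near-pencil.
\item Every long line through $f$ has at least three points in $S$.
\item Let $G$ be a non-special plane spanned by two long lines through $f$. Then $G$ contains an ordinary line $\{a,b\}\subset S$ such that $a$ lies on a line $M_a\subset K_b$ with at least four points. The same holds with $a$ and $b$ exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $e\notin S$, and let $I$ be a cell. Case (b) of Proposition \ref{pro:local} is impossible, so the points of $\spn{I,e}$ are those of $I\setminus g$ and those of a line $L=\spn{e,g}$, for some $g\in I$. The cell $I$ has to cancel in $\pi_e\omega=0$. Hence $(I\setminus g)\cup\{g'\}$ is a cell for a second point $g'\in L$. As $I$ also cancels in $\pi_{g'}\omega=0$, there is a third such point.

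(b) Let $e\in E_f$. By Corollary \ref{cor:lift}, projection along $e$ sends the polynomial of $\omega$ to the zero polynomial. The image of $f$ has no other preimage, so the terms with $I\ni f$ cancel among themselves, and $\pi_e\omega^f=0$. Thus the non-zero class $\omega^f$ is $(\dim K_f-1)$-null. By Lemma \ref{lem:null} (b), $\dim K_f\leq2j-2$. On the other hand, Lemma \ref{lem:null} (c) applied to $\partial_f\omega$ shows that the neighbors of $f$ span a space of dimension at least $2j-2$ modulo $f$. They belong to $E_f$, and all assertions follow.

(c) We may assume $j\geq2$. By Lemma \ref{lem:null} (c), $\partial_f\omega$ is a vanishing class of the configuration that $E/f$ induces on the $(2j-2)$-dimensional flat $\spn{K_f,f}/f$. A long line $L\subset\spn{K_f,f}$ through $f$ would give a point of this configuration that lies in no cell. By (a), some plane would contain $L$ and three neighbors of $f$. This plane would not be special, contrary to Proposition \ref{pro:local}.

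(d) Let $L$ be such a line. By (c) and Lemma \ref{lem:nbc} (c), $\pi_L\partial_f\omega\neq0$. The relation \eqref{eq:relation} for $K'=L$ therefore has at least three non-zero terms.

(e) By (d), the points of $S$ in $G$ span $G$. The Sylvester-Gallai theorem gives a line in $G$ with exactly two points $a,b$ of $S$, and it is ordinary by (d). Since $G$ is not special, $a$ and $b$ are not neighbors. So $a\in E_b$ lies in no cell of $\omega^b$, and it remains to apply (a) to $\omega^b$.
\end{proof}

\begin{lemma}
\label{lem:thick}
If a line $M$ has at least four points and $g\in M\cap S$, then $M$ is the only long line through $g$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=1$ being trivial. The letters (b)--(e) refer to Lemma \ref{lem:links}. By Proposition \ref{pro:local},
\begin{align}
\label{eq:thick}
\begin{split}
&\text{if $c$ has a neighbor on a line $M'$ with at least four points,}\\
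&\text{then $\spn{M',c}$ is a near-pencil with apex $c$, and so $M'\subset K_c$.}
\end{split}
\end{align}
Together with (b), this shows that $K_{g'}=K_g$ for all $g'\in M\cap S$.

Suppose that $L\neq M$ is a long line through $g$. The plane $G=\spn{L,M}$ is not special. Fix a neighbor $f$ of $g$. Then $f\notin G$ and $M\subset K_f$. By (d) for $\omega^f$, the point $f$ has three neighbors $g_1,g_2,g_3$ on $M$.

Let $o\in S$ be a point of $G$ outside $M$. The line $\spn{f,o}$ is long, since otherwise $G\subset K_f$, contrary to the induction hypothesis for $\omega^f$. The lines $\spn{g_i,o}$ are long as well. Otherwise $o\in K_g$, so all three of them would be ordinary, and $G$ would be a near-pencil by (c). It follows that the special planes $\spn{f,g_i,o}$ are quadrilaterals.

Choose $a,b\in G$ and $M_a$ as in (e), with $a\notin M$. Then $\spn{f,g_1,a}$ is a quadrilateral, and all its points belong to $S$. Let $o$ be the third point of $\spn{g_1,a}$, and let $c$ be the third point of $\spn{f,o}$. In the quadrilateral $\spn{f,g_i,o}$, the point opposite to $c$ is the third point $a_i$ of $\spn{g_i,o}$. Thus $a_1=a$, $a_2$, $a_3$ are distinct neighbors of $c$ in $G$.

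Since $\spn{o,c}$ is long, $G\not\subset K_c$. So $G\cap K_c$ is a long line through $a$. By \eqref{eq:thick}, also $M_a\subset K_c$. The induction hypothesis for $\omega^c$ now gives $M_a=G\cap K_c$. As $M_a\subset K_b$, the plane $G$ has two ordinary lines through $b$. By (c) it is a near-pencil, a contradiction.
\end{proof}

\begin{proposition}
\label{pro:hyperplane}
There is a flat $H$ of codimension one such that each cell of $\omega$ has at most one point outside $H$.
\end{proposition}

\begin{proof}
Fix $f\in S$. We first show that any two long lines through $f$ span a quadrilateral. Their span $G$ is not a near-pencil. Suppose that it is not special, and take $a,b,M_a$ as in Lemma \ref{lem:links} (e). If $M_a\subset G$, then $G$ has two ordinary lines through $b$. If not, then it has two ordinary lines through $a$, by Lemma \ref{lem:thick}. Both cases contradict Lemma \ref{lem:links} (c).

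Choose a point $f'\notin\spn{K_f,f}$ and put $H=\spn{K_f,f'}$. Then $f\notin H$, and $\spn{f,f'}$ is long. Every other long line $L$ through $f$ also has a point in $H$. Indeed, in the quadrilateral $\spn{L,f'}$, the point $f^*$ opposite to $f$ lies in $K_f$, and the third point of $\spn{f',f^*}\subset H$ lies on $L$.

Suppose that $h,h'\notin H$ are neighbors. Neither lies in $K_f$, and hence neither equals $f$. So $\spn{f,h}$ and $\spn{f,h'}$ are distinct long lines. They span a quadrilateral, in which $h$ and $h'$ are opposite. The point opposite to $f$ and the third point of $\spn{f,h}$ both lie in $H$. The line joining them contains $h'$, a contradiction.
\end{proof}

The following argument is a variant of the polarization of cones used by Lawrence \cite{Lawrence} and Varchenko.

\begin{proof}[Proof of Theorem \ref{thm:positive}]
We use induction on $j$, the case $j=0$ being trivial. Let $H=\ker\lambda$ be as in Proposition \ref{pro:hyperplane}, and scale the points $e\notin H$ so that $\lambda(e)=1$. Then
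\begin{align*}
\wt\omega=X_0+\sum_{e\notin H}z_eX_e,
\end{align*}
where $X_0$ and the $X_e$ are polynomials in the $z_u$, $u\in H$. Put $Y=\sum_{e\notin H}y_eX_e$.

The element $\wt\omega+Y=X_0+\sum_e(y_e+z_e)X_e$ is supported in the half-space $\{\lambda\geq0\}$, and so is its square. Moreover, $y_e\wt\omega=0$ by \eqref{eq:projection} and \eqref{eq:lift}. Therefore
\begin{align}
\label{eq:flip}
\wt\omega^2=-Y^2\quad\text{on }\{\lambda<0\}.
\end{align}

For a point $e$ on a line $L$, put $\rho_{e,L}=\pi_L\partial_e\omega\in\cN^{j-1}(E/L)$. If $e\notin H$, then $\pi_eX_e=\wt{\partial_e\omega}$, and so $\pi_LX_e=\wt{\rho_{e,L}}$ by \eqref{eq:lift}. For points $e,e'\in L$ one has $y_ey_{e'}=|e\wedge e'|\,\one_L$. By \eqref{eq:projection} and the induction hypothesis, $Y^2$ is the constant
\begin{align*}
Y^2=\sum_{L\not\subset H}\ \sum_{e,e'\in L\setminus H}|e\wedge e'|\,(\rho_{e,L},\rho_{e',L}).
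\end{align*}
Fix $L\not\subset H$. The vectors $e\in L\setminus H$ lie on an affine line, so $|e\wedge e'|=|t_e-t_{e'}|$ for some distinct real numbers $t_e$. Applying $\lambda$ to \eqref{eq:relation} gives $\sum_{e\in L\setminus H}\rho_{e,L}=0$. Hence the inner sum equals
\begin{align*}
-2\int_\RR\Big\|\sum_{e\colon t_e<t}\rho_{e,L}\Big\|^2\,dt.
\end{align*}
Since $\wt\omega^2$ is an even function, \eqref{eq:flip} shows that it is a non-negative constant.

If this constant were zero, then $\rho_{e,L}=0$ for all $e\notin H$ and all $L\ni e$. By Lemma \ref{lem:null} (b), $\partial_e\omega=0$ for all $e\notin H$. By Lemma \ref{lem:nbc} (b), $\omega\in\cZ(E\cap H)$. As $\dim H=2j-1$, this contradicts Lemma \ref{lem:null} (c).
\end{proof}

\section{Primitive elements and the Hodge-Riemann relations}
\label{s:proof}

Let $n$ be arbitrary again. For $0\leq j\leq k$ put
\begin{align*}
\cM_j^k=\sum_{\dim F=k-j}\left\{\pi_F^*\wt\omega\mid\omega\in\cN^j(E/F)\right\}\subset\cC^k_{\leq j}.
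\end{align*}
By Lemma \ref{lem:symbol}, and by \eqref{eq:projection} together with \eqref{eq:lift}, respectively,
\begin{align}
\label{eq:M}
\cM_j^k\cap\cC_{\leq j-1}=0,\qquad y_e\,\cM_j^k\subset\cM_j^{k+1}.
\end{align}

Let $x\in\cC^k_{\leq j}$ have the symbol $\theta_F\in\cZ^j(E/F)$, $\dim F=k-j$. For a flat $K$ define
\begin{align*}
R_K^j(x)=\sum_{F\subset K}\one_F\otimes\pi_K\theta_F\in\cB^{k-j}(E\cap K)\otimes\cZ^j(E/K).
\end{align*}
If $e\notin F$, $F'=\spn{F,e}$, and $y_e\one_F=c\,\one_{F'}$, then $y_e\pi_F^*\psi=c\,\pi_{F'}^*\pi_{F'}\psi$ by \eqref{eq:projection}. If $e\in F$, both products are zero. Hence, for $\ell=\sum_ec_ey_e\in\cK(E)$,
\begin{align}
\label{eq:R}
R_K^j(\ell x)=\ell^K R_K^j(x),\qquad\text{where }\ell^K=\sum_{e\in E\cap K}c_ey_e\in\cK(E\cap K)
\end{align}
acts on the first factor.

\begin{proposition}
\label{pro:decomposition}
Let $m=n-2k\geq0$ and $\ell_0,\dots,\ell_m\in\cK(E)$. If $x\in\cC^k(E)$ satisfies $x\,\ell_0\cdots\ell_m=0$, then $x=x_0+\dots+x_k$, where $x_j\in\cM_j^k$ and $x_j\,\ell_0\cdots\ell_m=0$.
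\end{proposition}

\begin{proof}
Let $x\in\cC^k_{\leq j}$; we use induction on $j$. Since $\cC^k_{\leq0}=\cM_0^k$, we may assume $j\geq1$. Let $K$ be a flat of codimension $2j-1$. By \eqref{eq:R}, $\ell_0^K\cdots\ell_m^KR_K^j(x)=0$. As $\dim K-2(k-j)=m+1$, the injectivity in Theorem \ref{thm:Karu} gives $R_K^j(x)=0$.

This holds for all such $K$, so the symbol $(\theta_F)$ of $x$ consists of vanishing classes. Put $x_j=\sum_F\pi_F^*\wt{\theta_F}$. Then $x-x_j\in\cC^k_{\leq j-1}$, and
\begin{align*}
x_j\,\ell_0\cdots\ell_m=-(x-x_j)\,\ell_0\cdots\ell_m
\end{align*}
vanishes by \eqref{eq:M}. Now apply the induction hypothesis to $x-x_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $m=n-2k$, and decompose $x$ as in Proposition \ref{pro:decomposition}. The product $x_jx_{j'}\ell_1\cdots\ell_m$ is a linear combination of terms
\begin{align*}
\pi_F^*\wt\theta\cdot\pi_{F'}^*\wt{\theta'}\cdot\one_{F''},\qquad\theta\in\cN^j(E/F),\quad\theta'\in\cN^{j'}(E/F'),
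\end{align*}
where $F,F',F''$ have dimensions $k-j$, $k-j'$, and $m$. Such a term is zero unless $\one_F\one_{F'}\one_{F''}=c\,\one_K$ with $c\neq0$, for a flat $K$ of codimension $j+j'$. In that case, by \eqref{eq:projection} and \eqref{eq:lift}, it equals
\begin{align*}
c\,\pi_K^*\big(\wt{\pi_K\theta}\cdot\wt{\pi_K\theta'}\big).
\end{align*}
If $j>j'$, then $\pi_K\theta=0$, because $K$ has codimension less than $2j$. If $j=j'$, the term is the constant $c\,(\pi_K\theta,\pi_K\theta')$, by Theorem \ref{thm:positive}.

For each flat $K$ of codimension $2j$, choose an orthonormal basis $(\nu_i)$ of $\cN^j(E/K)$ and write $R_K^j(x_j)=\sum_ib_{K,i}\otimes\nu_i$. Since $\bar x_j=(-1)^jx_j$, we obtain
\begin{align}
\label{eq:sum}
(-1)^k\,\bar x\,x\,\ell_1\cdots\ell_m=\sum_{j=0}^k\ \sum_{\dim K=n-2j}\ \sum_i(-1)^{k-j}\,b_{K,i}^2\,\ell_1^K\cdots\ell_m^K,
\end{align}
where each summand is a constant function on $K$ and is identified with its value.

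By \eqref{eq:R}, the element $b_{K,i}\in\cB^{k-j}(E\cap K)$ is annihilated by $\ell_0^K\cdots\ell_m^K$, and $\dim K-2(k-j)=m$. According to Theorem \ref{thm:Karu}, each summand in \eqref{eq:sum} is positive unless $b_{K,i}=0$. If all $b_{K,i}$ vanish, then the symbol of each $x_j$ consists of $2j$-null classes. By Lemma \ref{lem:null} (b) and \eqref{eq:M}, this means that $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \S\ref{ss:cones}, $\nc$ embeds the graded algebra $\mathsf A^*(E)$ into $\cC(E)$. It maps $\mathsf K(E)$ into $\cK(E)$, and $1\in\Pi^n$ to $\one_V$. Since $\sigma(\ell_P)=-\ell_{-P}$, one has $\nc(\sigma x)=(-1)^k\,\overline{\nc x}$ for $x\in\mathsf A^k(E)$. Part (b) is thus a special case of Theorem \ref{thm:B}. A non-zero element of the kernel in (a) would contradict (b).
\end{proof}

\section{Inequalities for mixed volumes and for Whitney numbers}

It remains to derive the two applications stated in the introduction.

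\begin{proof}[Proof of Corollary \ref{cor:C}]
Let $E$ consist of the subspaces spanned by the facet normals of $C$. Then $\nc\ell_C\in\cK(E)$, and $x=\sum_ic_i\nc[P_i]_k\in\cC^k(E)$ is annihilated by it. The set of all $t$ for which $-P$ meets $Q+t$ is $-(P+Q)$. By \eqref{eq:product}, the component of $[-P]\cdot[Q]$ in $\Pi^n$ is therefore $\vol_n(P+Q)$. Comparing degrees of homogeneity gives
\begin{align*}
[-P]_k\cdot[Q]_k=\binom nk\,V(P[k],Q[k]).
\end{align*}
Hence $\bar xx=\binom nk\sum_{i,j}c_ic_jV(P_i[k],P_j[k])$. The claim follows from Theorem \ref{thm:B} and the injectivity of $\nc$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
By Lemma \ref{lem:symbol} and Lemma \ref{lem:nbc} (a), $w_{i,j}$ is the dimension of $\cC^{i+j}_{\leq j}/\cC^{i+j}_{\leq j-1}$. Let $\ell\in\cK(E)$, and let $x\in\cC^{i+j}_{\leq j}$ satisfy $\ell^{i'-i}x\in\cC_{\leq j-1}$. For a flat $K$ of codimension $2j$ one has $i'-i\leq\dim K-2i$. So $R_K^j(x)=0$, by \eqref{eq:R} and Theorem \ref{thm:Karu}. The symbol of $x$ is then $2j$-null, and it vanishes by Lemma \ref{lem:null} (b). Thus $\ell^{i'-i}$ induces an injection between the two quotients in question.
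\end{proof}

\end{document}
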